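\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\GG}{\mathbb{G}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\shA}{\mathscr{A}}
\newcommand{\shE}{\mathscr{E}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\sst}{\mathrm{sst}}
\newcommand{\pst}{\mathrm{pst}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Pic}{Pic}
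\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Brauer groups for arbitrary quiver moduli]{Brauer groups for arbitrary quiver moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every quiver, dimension vector and stability, we determine the Brauer group of the moduli space of stable representations, and that of the smooth locus of its closure in the moduli space of polystable representations.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The obstruction to a universal family on a moduli space of stable objects is a Brauer class, and it is natural to ask whether this class generates the whole Brauer group. For stable vector bundles with fixed determinant on a curve it does, by a theorem of Balaji, Biswas, Gabber and Nagaraj \cite{BBGN}.

Reineke and Schr\"oer \cite{RS} studied this question for the moduli space $M_d^{\st}$ of stable representations of a quiver with dimension vector $d$, over an algebraically closed field of characteristic zero. Let $g$ be the greatest common divisor of the entries of $d$. Their main theorem says that $\Br(M_d^{\st})\simeq\ZZ/g\ZZ$ if $d$ is \emph{amply stable}, which means that the non-stable representations have codimension at least two. They obtained the same answer for all multiple loop and generalized Kronecker quivers, and conjectured it whenever $M_d^{\st}$ is non-empty \cite[Conjecture 3.3]{RS}. The conjecture was recently revisited by Belmans, Petrella and Torres \cite{BPT}, in their geometric treatment of the vanishing of the unramified Brauer group, a result of Le Bruyn and Schofield \cite{LS}. For further consequences of ample stability, see \cite{BP}.

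In this paper we compute $\Br(M_d^{\st})$ with no hypothesis on the quiver, the dimension vector or the stability. Our main result, Theorem \ref{main theorem}, is an isomorphism
$$
\Br(M_d^{\st})\simeq \ZZ/g\ZZ\oplus K,
$$
where $K$ is the group of $\QQ/\ZZ$-valued solutions of an explicit finite system of linear equations. The unknowns are indexed by certain decompositions $d=x+y+z$, and the integer coefficients are computed from the Euler form and the stability. Thus the conjecture holds precisely if $K=0$. This is not always the case: every finite cyclic group occurs as $K$ for an acyclic quiver, and $K$ can be infinite. For symmetric quivers the system can be solved in closed form (Theorem \ref{symmetric}).

We also show that the conjectured answer becomes correct once the stable locus is enlarged to the smooth locus of the polystable moduli space. By Theorem \ref{smooth theorem}, the Brauer group of this smooth locus is always $\ZZ/g\ZZ$, with exactly one type of exception: it vanishes if $g=2$ and the moduli space has dimension five.

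The proof in \cite{RS} uses purity to discard the non-stable representations. We analyze the divisors which they form. A small change of the stability makes the general point of every strictly semistable divisor an extension of just two stable representations, and affects the stable moduli space only in codimension at least two. After this change, all intersections of these divisors in codimension two can be listed, and the Bloch--Ogus complex yields the Brauer group.

Sections \ref{brauer} and \ref{quiver} contain the background on Brauer groups and on quivers, and the results are stated in Section \ref{main}. We describe the strictly semistable divisors in Section \ref{boundary} and change the stability in Section \ref{reduction}. The two summands of the Brauer group are obtained in Sections \ref{cyclic} and \ref{residues}. Section \ref{smooth} treats the smooth locus, and Section \ref{examples} contains the formula for symmetric quivers and some examples.

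\section{Recollections on Brauer groups and residues}\label{brauer}

The ground field $k$ is algebraically closed of characteristic zero, and we identify its group of roots of unity with $\QQ/\ZZ$. Varieties are irreducible and quasiprojective, and cohomology is \'etale cohomology. For a smooth variety $Y$, the group $\Br(Y)$ is the quotient of $H^2(Y,\QQ/\ZZ)$ by $\Pic(Y)\otimes\QQ/\ZZ$. By purity \cite{GB}, it is also the subgroup of $\Br(k(Y))$ of classes with trivial residue along every prime divisor. In particular, removing a closed subset of codimension $\geq2$ does not change it. We write $Z^2(Y)$ for the group of cycles of codimension two.

\begin{proposition}\label{gersten}
Let $Y$ be a smooth variety with $\Br(Y)=0$ and $H^3(Y,\QQ/\ZZ)=0$, and let $D_1,\ldots,D_m\subset Y$ be distinct prime divisors. Let $X_i\to D_i$ be proper birational morphisms from smooth varieties with $H^1(X_i,\QQ/\ZZ)=0$, and let $p:X=\coprod X_i\to Y$ be the induced map. Then $\Br(Y\smallsetminus\bigcup D_i)$ is isomorphic to the group of all $\Gamma\in\Div(X)\otimes\QQ/\ZZ$ such that
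$$
[\Gamma]=0\ \text{ in }\Pic(X)\otimes\QQ/\ZZ,\qquad p_*\Gamma=0\ \text{ in }Z^2(Y)\otimes\QQ/\ZZ.
$$
\end{proposition}

\begin{proof}
Consider the complex of residue maps
$$
\Br(k(Y))\lra\bigoplus_{D}k(D)^\times\otimes\QQ/\ZZ\stackrel{\operatorname{div}}{\lra}Z^2(Y)\otimes\QQ/\ZZ,
$$
where $D$ runs over all prime divisors, and $k(D)^\times\otimes\QQ/\ZZ=H^1(k(D),\QQ/\ZZ)$. The first map has kernel $\Br(Y)=0$. By \cite{BO}, the homology in the middle is the term $E_2^{1,2}$ of the coniveau spectral sequence, and $E_2^{a,b}=0$ for $a>b$. Hence this homology embeds into $H^3(Y,\QQ/\ZZ)=0$. So the group we seek is the kernel of $\operatorname{div}$ on $\bigoplus_ik(D_i)^\times\otimes\QQ/\ZZ$.

Here $\operatorname{div}=p_*\circ\operatorname{div}_X$ by \cite[Proposition 1.4]{Fulton}. The map $\operatorname{div}_X$ has kernel $H^1(X,\QQ/\ZZ)=0$. By right exactness of the tensor product, its image is the kernel of $\Div(X)\otimes\QQ/\ZZ\to\Pic(X)\otimes\QQ/\ZZ$.
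\end{proof}

\begin{proposition}\label{specialization}
Let $L$ be a smooth variety and $\Omega\subset L\times\AA^1$ an open neighborhood of $L=L\times\{0\}$. The restriction map $\Br(\Omega)\to\Br(L)$ extends to a homomorphism $\Br(\Omega\smallsetminus L)\to\Br(L)$.
\end{proposition}

\begin{proof}
Cup product with the Kummer class of the coordinate on $\AA^1$, followed by the residue map of the Gysin sequence, gives a map $H^2(\Omega\smallsetminus L,\QQ/\ZZ)\to H^2(L,\QQ/\ZZ)$. With the appropriate sign, it is the restriction on classes coming from $\Omega$. It passes to Brauer groups because line bundles on $\Omega\smallsetminus L$ extend to $\Omega$.
\end{proof}

\section{Recollections on semistable loci}\label{quiver}

Let $Q$ be a finite quiver with $a_{ij}$ arrows from $i$ to $j$; loops and oriented cycles are allowed. Its Euler form is $\langle e,f\rangle=\sum_ie_if_i-\sum_{i,j}a_{ij}e_if_j$. For representations $U,F$ of dimension vectors $e,f$, this number equals $\dim\Hom(U,F)-\dim\Ext^1(U,F)$, and $\Ext^2(U,F)=0$. Let $R_e$ be the vector space of representations of dimension vector $e$, with its action of $G_e=\prod_i\GL_{e_i}$.

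Fix a dimension vector $d$ and a stability $\Theta$, that is, a real linear form on dimension vectors. Deleting vertices, we assume that all $d_i>0$. Subtracting a multiple of the total dimension, we assume that $\Theta(d)=0$. Let $\shA$ be the category of representations $V$ with $\Theta(V)=0$ and $\Theta(U)\leq0$ for all subrepresentations $U$. It is abelian, of finite length and closed under extensions, and its simple objects are called stable. The words \emph{subobject}, \emph{quotient}, \emph{socle}, \emph{length} and \emph{uniserial} always refer to $\shA$.

We call a dimension vector \emph{semistable} if it belongs to a \emph{non-zero} object of $\shA$, and \emph{stable} if it belongs to a stable one. Both properties can be decided by Schofield's algorithm \cite{Schofield}. Sums of semistable vectors are semistable, and distinct stable vectors $x,y$ satisfy $\langle x,y\rangle\leq0$. For stable $e$, the open sets $R_e^{\st}\subset R_e^{\sst}\subset R_e$ have quotients $M_e^{\st}\subset M_e^{\pst}$ by \cite{King}. The first is smooth of dimension $1-\langle e,e\rangle$; the second is normal, and projective over $R_e/\!/G_e$.

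We assume throughout that $d$ is stable, and put $g=\gcd(d_i)$. For each dimension vector $n\neq0$, the space $R_d^{\st}\times\mathbb{P}(\bigoplus_i\Hom(k^{n_i},k^{d_i}))$ descends to a Brauer--Severi scheme $P_n\to M_d^{\st}$. Its class $\gamma$ is independent of $n$, and
\begin{equation}\label{gamma}
g\gamma=0,\qquad \Br(P_n)=\Br(M_d^{\st})/\ZZ\gamma,
\end{equation}
see \cite[Propositions 1.1 and 1.2, and the proof of Theorem 3.2]{RS}.

\medskip
Let $X_{e,f}$ be the variety of pairs $(V,U)$, where $V\in R_{e+f}$ and $U\subset V$ is a subrepresentation of dimension vector $e$. We have
\begin{equation}\label{bundle}
X_{e,f}=G_{e+f}\times^P(R_e\times R_f\times B),
\end{equation}
where $P$ is a parabolic subgroup with Levi factor $G_e\times G_f$, and $B$ is the vector space of off-diagonal blocks. So $X_{e,f}$ is smooth of dimension $\dim R_{e+f}+\langle e,f\rangle$. The projection $p:X_{e,f}\to R_{e+f}$ is proper. At $(V,U)$, its differential has kernel $\Hom(U,V/U)$, and its image is the kernel of the surjection
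\begin{equation}\label{differential}
R_{e+f}\lra\Ext^1(V,V)\lra\Ext^1(U,V/U),
\end{equation}
compare \cite[Section 3]{Schofield}. In particular, $p$ is surjective if and only if $\Ext^1(U,F)=0$ for some $(U,F)\in R_e\times R_f$. It follows that
\begin{equation}\label{ext}
\Ext^1(U,F)\neq0\ \text{ for non-zero $U,F\in\shA$ whose dimension vectors have stable sum.}
\end{equation}
For semistable $e,f$, the preimage $X^{\sst}_{e,f}$ of $R^{\sst}_{e+f}$ is obtained from \eqref{bundle} by substituting $R_e^{\sst}\times R_f^{\sst}$ for $R_e\times R_f$.

\medskip
The equation $h$ of an invariant effective divisor $D\subset R_e$ is a semi-invariant: $h(uV)=\prod_i\det(u_i)^{w_i}h(V)$ for $u\in G_e$. We call $w(D)=(w_i)\in\ZZ^{\supp e}$ the \emph{weight} of $D$, and write $w\cdot x=\sum_iw_ix_i$. Note that $w(D)\cdot e=0$. Divisors in $R_e^{\sst}$ are given the weight of their closure.

If $\langle e,f\rangle=-1$, let $w(e,f)$ be the weight of the possibly zero divisor $p_*[X_{e,f}]$. It is given by the shuffle formula of Kontsevich and Soibelman \cite[Theorem 2]{KS}: in indeterminates $t_{i,r}$ with $1\leq r\leq e_i+f_i$, one has
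\begin{equation}\label{shuffle}
\sum_{i,r}w(e,f)_i\,t_{i,r}=\sum_{(I_i)}\ \prod_{i,j}\ \prod_{r\in I_i,\ s\notin I_j}(t_{j,s}-t_{i,r})^{a_{ij}-\delta_{ij}},
\end{equation}
where each $I_i$ runs over the $e_i$-element subsets of $\{1,\ldots,e_i+f_i\}$.

\begin{lemma}\label{weights}
Let $V=U\oplus F$, where $U,F\in\shA$ have dimension vectors $e,f$.
\begin{enumerate}
\item If an invariant divisor $D$ does not contain $V$, then $w(D)\cdot e=0$.
\item Suppose that $\langle e,f\rangle=-1$, that $\Hom(U,F)=0$, and that $U$ is the only subobject of $V$ of dimension vector $e$. Then $D=p(X_{e,f})$ is a divisor which is smooth at $V$, and $\Aut(V)$ acts on its normal line $\Ext^1(U,F)$ by the character $w(D)$. In particular, $w(D)\cdot e=-1$ and $w(D)\cdot f=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), evaluate the equation of $D$ at $V$, which is fixed by the scalars of $U$. In (2), the fiber of the proper map $p$ over $V$ is a reduced point, so $p$ is a closed embedding over a neighborhood of $V$. The normal line is given by \eqref{differential}, and the differential of the equation of $D$ is a non-zero semi-invariant linear form on it.
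\end{proof}

For semistable $f$, we put
\begin{equation}\label{class group}
C(f)=\ZZ^{\supp f}\Big/\sum\ZZ\,w(u,v),
\end{equation}
where the sum is over all decompositions $f=u+v$ with $\Theta(u)>0$ and $\langle u,v\rangle=-1$.

\begin{proposition}\label{picard}
For semistable $e,f$, the equivariant Picard groups of $R_f^{\sst}$ and $X_{e,f}^{\sst}$ are $C(f)$ and $C(e)\oplus C(f)$, respectively.
\end{proposition}

\begin{proof}
The first group is the character group of $G_f$ modulo the weights of the prime divisors $D\subset R_f\smallsetminus R_f^{\sst}$. Each $w(u,v)$ in \eqref{class group} is zero or a multiple of such a weight. Conversely, given $D$, let $u$ be the dimension vector of the first Harder--Narasimhan step of a general $V\in D$. No other subrepresentation of $V$ has this dimension vector. Hence $X_{u,f-u}$ maps birationally onto $D$, so $\langle u,f-u\rangle=-1$ and $w(D)=w(u,f-u)$. The second assertion follows in the same way from \eqref{bundle}.
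\end{proof}

We also need the equivariant perfection of the Harder--Narasimhan stratification; compare \cite[Sections 5 and 6]{FR}.

\begin{proposition}\label{perfection}
For semistable $e$ and every prime $\ell$, the restriction map $H^*_{G_e}(R_e,\ZZ/\ell\ZZ)\to H^*_{G_e}(R_e^{\sst},\ZZ/\ell\ZZ)$ is surjective. Thus its target vanishes in odd degrees, and is spanned by classes of line bundles in degree two.
\end{proposition}

\begin{proof}
Everything is defined over $\QQ$, so we may take $k=\mathbb{C}$. By \cite[Section 3]{Reineke 2003}, a Harder--Narasimhan stratum with $s$ steps is induced from a vector bundle over a product of $s$ slope-semistable loci. The torus $\GG_m^s$ of scalars acts trivially on this product. It acts on the normal bundle of the stratum through the primitive characters $t_b/t_a$ with $a<b$. By \cite[Proposition 13.4]{AB}, the equivariant Euler class of the normal bundle is not a zero divisor modulo $\ell$. So all Gysin sequences of the stratification break up into short exact sequences.
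\end{proof}

\section{The main results}\label{main}

\begin{definition}\label{tight}
Let $\shE$ be the set of stable vectors $x$ such that $d-x$ is semistable and $\langle x,d-x\rangle=-1$. We call $\Theta$ \emph{tight} if $x\in\shE$ implies $d-x\in\shE$.
\end{definition}

For a tight stability, consider the finite set
$$
\Pi=\{(x,y)\in\shE\times\shE\mid d-x-y\text{ is semistable and }\langle x,y\rangle=\langle y,x\rangle=0\}.
$$
If $(x,y)\in\Pi$ and $z=d-x-y$, then $\langle y,z\rangle=\langle z,y\rangle=-1$. So \eqref{shuffle} and \eqref{class group} define an element
$$
\delta(x,y)=w(y,z)+w(z,y)\in C(d-x).
$$

\begin{definition}\label{K}
For tight $\Theta$, let $K(\Theta)$ be the group of all functions $c:\Pi\to\QQ/\ZZ$ such that $c(x,y)+c(y,x)=0$ for all $(x,y)\in\Pi$, and
$$
\sum_{y\,:\,(x,y)\in\Pi}\delta(x,y)\otimes c(x,y)=0\quad\text{in }C(d-x)\otimes\QQ/\ZZ\quad\text{for all }x\in\shE.
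$$
\end{definition}

\begin{theorem}\label{main theorem}
Let $Q$ be any quiver, $\Theta$ any stability, and $d$ any stable dimension vector.
\begin{enumerate}
\item There is a tight stability $\Theta'$, given explicitly in Proposition \ref{tightening}, whose stable moduli space contains $M_d^{\st}$ as an open subset with complement of codimension $\geq2$.
\item For every such $\Theta'$, in particular for $\Theta'=\Theta$ if $\Theta$ is tight, we have
$$
\Br(M_d^{\st})\simeq\ZZ/g\ZZ\oplus K(\Theta').
$$
The first summand is generated by the class of $P_n$, for any $n\neq0$.
\end{enumerate}
\end{theorem}

Let $M_d^{\reg}$ be the smooth locus of $M_d^{\pst}$. Since it contains $M_d^{\st}$, its Brauer group is a subgroup of $\Br(M_d^{\st})$.

\begin{theorem}\label{smooth theorem}
Let $Q$, $\Theta$ and $d$ be as above. If $g=2$ and $\langle d,d\rangle=-4$, then $\Br(M_d^{\reg})=0$. In all other cases, $\Br(M_d^{\reg})$ is cyclic of order $g$, generated by the class of $P_n$.
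\end{theorem}

The proofs occupy Sections \ref{boundary}--\ref{smooth}. Since $K(\Theta')$ is the kernel of an integer matrix acting on $(\QQ/\ZZ)^\Pi$, it can be read off from a Smith normal form, and we obtain:

\begin{corollary}
The group $\Br(M_d^{\st})$ is an effectively computable sum of a finite group and finitely many copies of $\QQ/\ZZ$. The conjecture of Reineke and Schr\"oer holds for $(Q,d,\Theta)$ if and only if $K(\Theta')=0$.
\end{corollary}

If $d$ is amply stable, then $\shE=\emptyset$ by Proposition \ref{divisors} below, so Theorem \ref{main theorem} contains \cite[Theorem 3.2]{RS}.

\section{Boundary divisors}\label{boundary}

We begin with a dimension count in the style of \cite{Schofield} and \cite{CB}. The inequalities in the following lemma are familiar from the criterion for the existence of stable representations in \cite{LP}, \cite{AL}.

\begin{lemma}\label{hom}
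Let $y$ be stable and $z$ semistable, and suppose that $y+z$ is stable. Then $\langle y,z\rangle\leq-1$ and $\langle z,y\rangle\leq-1$. Moreover, $\Hom(S,Z)=\Hom(Z,S)=0$ for all $(S,Z)\in R_y^{\st}\times R_z^{\sst}$ outside a subset of codimension $\geq2$.
\end{lemma}

\begin{proof}
A non-zero homomorphism $\varphi:S\to Z$ is injective. For a fixed tuple $\varphi$ of injective linear maps, being a homomorphism imposes $\sum a_{ij}y_iz_j$ independent linear conditions on $(S,Z)$. So the triples $(S,Z,\varphi)$ form a set of dimension at most $\dim(R_y\times R_z)+\langle y,z\rangle$. Its non-empty fibers over $R_y^{\st}\times R_z^{\sst}$ have dimension $\dim\Hom(S,Z)$, which exceeds $\langle y,z\rangle$ by \eqref{ext}. Hence $\Hom(S,Z)=0$ for general $(S,Z)$, and \eqref{ext} gives $\langle y,z\rangle\leq-1$. Since the non-empty fibers have dimension $\geq1$, the locus where $\Hom(S,Z)\neq0$ has codimension at least $1-\langle y,z\rangle\geq2$. The remaining statements are dual.
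\end{proof}

For a stable vector $f$, a \emph{boundary divisor} of $R_f^{\sst}$ is a prime divisor disjoint from $R_f^{\st}$. For a decomposition $f=y+z$ with $y$ stable and $z$ semistable, we put
$$
D_y^+=p(X^{\sst}_{y,z})\ \text{ if }\langle y,z\rangle=-1,\qquad
D_y^-=p(X^{\sst}_{z,y})\ \text{ if }\langle z,y\rangle=-1.
$$

\begin{proposition}\label{divisors}
The boundary divisors of $R_f^{\sst}$ are precisely the $D_y^+$. A general point of $D_y^+$ has a unique stable subobject, and its dimension vector is $y$. In particular, the $D_y^+$ are pairwise distinct, and $X_{y,z}^{\sst}\to D_y^+$ is birational. The same holds for the $D_y^-$, with quotients in place of subobjects.
\end{proposition}

\begin{proof}
Let $D$ be a boundary divisor and $V\in D$ a general point. If $V$ has a proper non-zero subobject of dimension vector $e$, then the irreducible proper closed subset $p(X^{\sst}_{e,f-e})$ contains $D$, hence equals $D$. By generic smoothness, the map $X^{\sst}_{e,f-e}\to D$ is smooth at all points over $V$. So by \eqref{differential}, the hyperplane $T_VD$ is defined by a non-zero linear form $\lambda$ on $\Ext^1(V,V)$ which factors over $\Ext^1(U,V/U)$, hence over $\Ext^1(U,V)$, for \emph{every} proper non-zero subobject $U$.

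Suppose $V$ has two distinct stable subobjects $U_1,U_2$. Their sum is direct, so the map
$$
\Ext^1(V,V)\lra\Ext^1(U_1,V)\oplus\Ext^1(U_2,V)
$$
is surjective. The kernels of its two components therefore span $\Ext^1(V,V)$. This gives $\lambda=0$, a contradiction. So $V$ has a unique stable subobject, of dimension vector $y$, say. It lies in every non-zero subobject, so $X^{\sst}_{y,f-y}\to D$ is birational. Comparing dimensions gives $\langle y,f-y\rangle=-1$, that is, $D=D_y^+$.

Conversely, let $y$ be such that $D_y^+$ is defined. By Lemma \ref{hom}, the map $X^{\sst}_{y,z}\to D_y^+$ is generically finite. So $D_y^+$ is a boundary divisor, and its general point has a stable subobject of dimension vector $y$. The statements about $D_y^-$ are dual.
\end{proof}

The next fact is also proved in \cite[Section 2.2]{BPT}.

\begin{lemma}\label{primitive}
The vector $d/g$ is stable.
\end{lemma}

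\begin{proof}
Otherwise $X_{e,f}\to R_{d/g}$ is surjective for some proper decomposition $d/g=e+f$ with $\Theta(e)\geq0$. Then $\Ext^1(U,F)=0$ for some $(U,F)\in R_e\times R_f$. Hence $\Ext^1(U^{\oplus g},F^{\oplus g})=0$, and $X_{ge,gf}\to R_d$ is surjective. This is impossible for stable $d$.
\end{proof}

\section{Reduction to tight stabilities}\label{reduction}

In this section, all boundary divisors lie in $R_d^{\sst}$. Small deformations of a stability were used in \cite{Reineke 2015} to desingularize quiver moduli. We shall deform in the direction of
$$
\eta(e)=\langle e,d\rangle-\langle d,e\rangle=\langle e,d-e\rangle-\langle d-e,e\rangle,
$$
the negative of Schofield's canonical stability \cite{Schofield}. Call $V\in\shA$ \emph{balanced} if $\eta(V)=0$ and $\eta(U)\leq0$ for all subobjects $U$. This is an open condition. Call a boundary divisor balanced if it contains a balanced point.

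\begin{definition}
A \emph{cycle} is a family $(e^i)_{i\in\ZZ/r\ZZ}$ of $r\geq2$ stable vectors with sum $d$, taken up to rotation, such that $\langle e^{i+1},e^i\rangle=-1$ for all $i$, and $\langle e^j,e^i\rangle=0$ for $j\neq i,i+1$.
\end{definition}

Each member of a cycle satisfies $\langle e^i,d-e^i\rangle=\langle d-e^i,e^i\rangle=-1$, hence $\eta(e^i)=0$. If $e^i=e^j$ with $i\neq j$, then $\langle e^{i+1},e^j\rangle=-1$ forces $j=i+1$, and likewise $i=j+1$. So the members are pairwise distinct, except for the cycle $(d/2,d/2)$, which we call \emph{exceptional}. By Lemma \ref{primitive}, it exists if and only if $g=2$ and $\langle d,d\rangle=-4$. Note also that
\begin{equation}\label{proportional}
\text{if $x\in\shE$ is proportional to $d$, then $(x,d-x)$ is the exceptional cycle.}
\end{equation}
Indeed, writing $x=ld/g$ gives $l(g-l)\langle d/g,d/g\rangle=-1$, so $l=1$ and $g=2$.

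\begin{proposition}\label{cycles}
\begin{enumerate}
\item Distinct cycles have no member in common.
\item If $(e^j)$ is a non-exceptional cycle, the weight $w(e^i,d-e^i)$ has value $-1$ on $e^i$, value $1$ on $e^{i-1}$, and value $0$ on all other members of all cycles.
\item The balanced boundary divisors are precisely the $D^+_{e^i}$, where $e^i$ is a member of a cycle. The general point of $D_{e^i}^+$ is uniserial, and its factors have dimension vectors $e^i,e^{i+1},\ldots,e^{i+r-1}$, starting from the socle.
\end{enumerate}
\end{proposition}

\begin{proof}
Given a cycle, choose stable representations $S_i$ of dimension vectors $e^i$ and put $T=\bigoplus S_i$. This is a balanced point. Let $I\subset\ZZ/r\ZZ$ be a proper subset with at least two elements, and choose $i\in I$ with $i+1\notin I$. Then $\sum_{j\in I\smallsetminus\{i\}}\langle e^j,e^i\rangle=0$, so $\sum_{j\in I}e^j$ is not stable by Lemma \ref{hom}. Consequently, the boundary divisors through $T$ are exactly the $D^+_{e^i}$. In particular, these are balanced.

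Suppose the cycle is not exceptional. By Lemma \ref{weights}, both $D^+_{e^i}$ and $D^-_{e^{i-1}}$ are smooth at $T$, with normal line $\Ext^1(S_i,S_{i-1})$. So their weights have value $-1$ on $e^i$, value $1$ on $e^{i-1}$, and value $0$ on the other $e^j$. Since $D^-_{e^{i-1}}$ is one of the $D^+_{e^j}$, we conclude that
\begin{equation}\label{rotation}
D^-_{e^{i-1}}=D^+_{e^i}.
\end{equation}
This equality is trivial for the exceptional cycle. Thus every member of a cycle determines the next one, which proves (1). It follows that $D^+_{e^i}$ avoids the points $T$ attached to the other cycles, and Lemma \ref{weights}(1) completes the proof of (2).

For (3), let $D_x^+$ be balanced, and let $V$ be its general point, with socle $S$. By Lemma \ref{hom} we have $\eta(x)=-1-\langle d-x,x\rangle\geq0$, so equality holds. Hence $D_x^-$ is defined. It is balanced, because it contains the balanced point $S\oplus V/S$. By iteration, we obtain a sequence $x=x^1,x^2,\ldots$ determined by $D^-_{x^i}=D^+_{x^{i+1}}$, with $\langle d-x^i,x^i\rangle=-1$ for all $i$.

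Let $V^i$ be a general point of $D^+_{x^i}$. The quotient of $V^i$ by its socle and the unique maximal subobject of $V^{i+1}$ are both general representations of dimension vector $d-x^i$. Hence all $V^i$ have the same length $r$. The same comparison shows, by induction on $l\leq r$, that the first $l$ layers of the socle series of each $V^i$ are stable, of dimension vectors $x^i,\ldots,x^{i+l-1}$. So $V^i$ is uniserial. The stable quotient of $V^{i+1}$ has dimension vector $x^i$, so $x^{i+r}=x^i$. If $x$ is a member of a cycle, the sequence runs through this cycle by \eqref{rotation}, and the second claim of (3) follows.

It remains to show that $x$ always lies in a cycle. Suppose first that the minimal period $s$ of the sequence is smaller than $r$. Then $V^1$ has a proper subobject of dimension vector $sd/r$, and $D_x^+$ consists of all semistable representations with such a subobject. Thus it contains $S_0^{\oplus g}$, where $S_0$ is stable of dimension vector $d/g$. So $x$ is proportional to $d$, and \eqref{proportional} applies. Now suppose $s=r$. Then $x^1,\ldots,x^r$ are distinct, so the numbers $\langle x^j,x^i\rangle$ with $j\neq i$ are non-positive. For fixed $i$ their sum is $-1$. Moreover $\langle x^{i+1},x^i\rangle<0$, since the first two layers of $V^i$ form a non-split extension. Hence $(x^i)$ is a cycle.
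\end{proof}

For a linear form $\zeta$ with $\zeta(d)=0$, put
$$
\Theta_\zeta=\Theta+\varepsilon\eta+\varepsilon^2\zeta.
$$
Here $\varepsilon>0$ is so small that, for all $0\leq e\leq d$, the sign of $\Theta_\zeta(e)$ is the lexicographic sign of $(\Theta(e),\eta(e),\zeta(e))$. Then $V\in R_d$ is $\Theta_\zeta$-semistable if and only if it is a balanced object of $\shA$ and $\zeta(U)\leq0$ for all subobjects $U$ with $\eta(U)=0$. Every $\Theta$-stable point of $R_d$ is $\Theta_\zeta$-stable. We can now prove Theorem \ref{main theorem}(1).

\begin{proposition}\label{tightening}
Choose a numbering $e^1,\ldots,e^r$ of each cycle of length $r\geq3$, in its cyclic order, and let $\zeta$ be the sum over these cycles of $-\sum_{i=3}^rw(e^i,d-e^i)$. Then $\Theta'=\Theta_\zeta$ is tight, and the complement of $M_d^{\st}$ in the moduli space of $\Theta'$-stable representations has codimension $\geq2$.
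\end{proposition}

\begin{proof}
By Proposition \ref{cycles}(2), we have $\zeta(e^2)=-1$ and $\zeta(e^r)=1$ for each cycle of length $r\geq3$, and $\zeta$ vanishes on all other members of cycles.

A prime divisor in the $\Theta'$-semistable locus which is disjoint from $R_d^{\st}$ is open in a balanced boundary divisor $D_{e^i}^+$. The subobjects of its general point $V$ are listed by Proposition \ref{cycles}(3), and $\eta$ vanishes on all of them. If $3\leq i\leq r$, the subobject of dimension vector $e^i+\ldots+e^r$ has $\zeta=1$, so this case does not occur. Hence $i\in\{1,2\}$. Then $\zeta$ vanishes on exactly one proper non-zero subobject, of dimension vector $e^1$ or $d-e^1$, respectively. This also holds for cycles of length two.

So $V$ is not $\Theta'$-stable, which gives the codimension estimate. Moreover, $V$ has exactly two $\Theta'$-stable factors, of dimension vectors $e^1$ and $d-e^1$, and both Euler products of these vectors are $-1$. By Proposition \ref{divisors} applied to $\Theta'$, this means that $\Theta'$ is tight.
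\end{proof}

\section{The cyclic summand}\label{cyclic}

We detect the class $\gamma$ near a representation which is a multiple of a single stable one. Such points play a similar role in \cite{BHH} and \cite{BPT}.

\begin{proposition}\label{retraction}
Suppose $g\geq2$. Let $S$ be stable of dimension vector $d/g$, and put $V=S^{\oplus g}$. There is a homomorphism $\rho:\Br(M_d^{\st})\to\ZZ/g\ZZ$ which maps $\gamma$ to a generator. If $[V]\in M_d^{\reg}$, then $\rho$ vanishes on $\Br(M_d^{\reg})$.
\end{proposition}

\begin{proof}
We have $m=\dim\Ext^1(S,S)\geq2$, by Lemma \ref{hom} with $y=d/g$. The orbit of $V$ is closed in $R_d^{\sst}$, with stabilizer $\GL_g$. Choose an invariant complement $\Sigma\subset R_d$ to its tangent space. Then $\Sigma\simeq\Ext^1(V,V)$ is the space of $g$-dimensional representations of the $m$-loop quiver. Let $L=\Sigma^{\st}/\PGL_g$ be the moduli space of simple ones. By \cite[Theorem 5.1]{RS}, we have $\Br(L)\simeq\ZZ/g\ZZ$, generated by the class of any of its bundles $P_n$.

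By Luna's slice theorem \cite{Luna}, \cite{AL}, there is a saturated open neighborhood $\Sigma_0\subset\Sigma$ of zero such that $A\mapsto V+A$ induces a strongly \'etale map $G_d\times^{\GL_g}\Sigma_0\to R_d^{\sst}$. This map preserves closed orbits and stabilizers, so $V+A$ is stable whenever $A\in\Sigma_0$ is simple. Put
$$
\Omega=\{([A],t)\in L\times\AA^1\mid tA\in\Sigma_0\},\qquad
\psi:\Omega\lra M_d^{\pst},\quad([A],t)\longmapsto[V+tA].
$$
The morphism $\psi$ contracts $L\times\{0\}$ to $[V]$ and maps the complement to $M_d^{\st}$. On this complement, $\psi^*P_n$ is the pullback of the bundle $P_{n'}$ on $L$, where $n'=\sum_i n_id_i/g$. Define $\rho$ as $\psi^*$ followed by the map of Proposition \ref{specialization}. Then $\rho(\gamma)=[P_{n'}]$ is a generator.

If $[V]$ is a smooth point, then $\psi$ maps all of $\Omega$ to $M_d^{\reg}$. On $\Br(M_d^{\reg})$, the map $\rho$ is then the pullback along a constant morphism, hence zero.
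\end{proof}

Since $g\gamma=0$, it follows for all $g\geq1$ that $\gamma$ has order $g$, and that
\begin{equation}\label{splitting}
\Br(M_d^{\st})\simeq\ZZ\gamma\oplus\bigl(\Br(M_d^{\st})/\ZZ\gamma\bigr).
\end{equation}

\section{Computation of the residues}\label{residues}

By purity, it suffices to prove Theorem \ref{main theorem}(2) for $\Theta=\Theta'$. So in this section $\Theta$ is tight. We need two lemmas on the boundary divisors of $R^{\sst}_{d-x}$, where $x\in\shE$.

\begin{lemma}\label{orthogonal}
Let $x,y\in\shE$, and suppose that $z=d-x-y$ is semistable. Then $\langle x,y\rangle\geq0$ and $\langle y,x\rangle\geq0$. Hence $(x,y)\in\Pi$, unless $x=y$ and $\langle x,x\rangle=1$.
\end{lemma}

\begin{proof}
The vector $y+z=d-x$ is stable, so $\langle z,y\rangle\leq-1$ by Lemma \ref{hom}. Since $\langle x+z,y\rangle=-1$, we get $\langle x,y\rangle\geq0$. The other inequality follows by symmetry. For the last assertion, recall that $\langle x,y\rangle\leq0$ if $x\neq y$, and that $\langle x,x\rangle\leq1$.
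\end{proof}

\begin{lemma}\label{separation}
Let $(x,y),(x,y')\in\Pi$. Then $w\mapsto w\cdot y$ is a well-defined homomorphism $C(d-x)\to\ZZ$, and the divisors $D^\pm_{y'}\subset R^{\sst}_{d-x}$ satisfy
$$
w(D^\pm_{y'})\cdot y=\begin{cases}\mp1&\text{if }y'=y,\\0&\text{otherwise.}\end{cases}
$$
In particular, these divisors are pairwise distinct.
\end{lemma}

\begin{proof}
Put $z=d-x-y$, and let $S\in R_y^{\st}$ and $Z\in R_z^{\sst}$ be general. There are no non-zero maps between them, by Lemma \ref{hom}. The first assertion follows from Lemma \ref{weights}(1), because $S\oplus Z$ is semistable. We claim that every subobject $U\subset S\oplus Z$ of dimension vector $y'$ equals $S$. Together with the dual claim and Lemma \ref{weights}, this gives the formula.

Since $Z$ is general, the dimension vector $u$ of any of its subobjects satisfies $\langle u,z-u\rangle\geq0$, because $X_{u,z-u}\to R_z$ is surjective. As $S$ is stable, there are two cases to exclude.

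Suppose $U\cap S=0$. Then $U$ embeds into $Z$, so $\langle y',z-y'\rangle\geq0$. From $\langle y',d-y'\rangle=-1$ and $\langle y',x\rangle=0$ we get $\langle y',y\rangle\leq-1$. But $d-y-y'=x+(z-y')$ is semistable, contradicting Lemma \ref{orthogonal}.

Suppose $S\subsetneq U$. Then $U/S$ is a subobject of $Z$ with quotient of dimension vector $z'=d-x-y'$, so $\langle y'-y,z'\rangle\geq0$. From $\langle y',z'\rangle=-1$ and $\langle y,x\rangle=0$ we get $\langle y,d-y'\rangle\leq-1$. But $y'-y$ is semistable, contradicting Lemma \ref{orthogonal} for the pair $y,\,d-y'\in\shE$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main theorem}(2)]
By \eqref{splitting}, we have to identify $\Br(M_d^{\st})/\ZZ\gamma$ with $K(\Theta)$.

\emph{Step 1: Passage to divisors.}
Let $G=G_d$, take $N\gg0$, and let $\Phi$ be the variety of tuples of surjections $k^N\to k^{d_i}$. For each of the smooth $G$-varieties $W$ below, put $W_G=(W\times\Phi)/G$. This variety computes the equivariant Picard group of $W$, and its equivariant cohomology in degrees $\leq3$ \cite{EG}. Now $(R_d^{\st})_G$ is open in $P_{(N,\ldots,N)}$ with complement of codimension $\geq2$. By \eqref{gamma}, its Brauer group is $\Br(M_d^{\st})/\ZZ\gamma$.

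Put $Y=(R_d^{\sst})_G$ and $X=\coprod_{e\in\shE}X^{\sst}_{e,d-e}$. Proposition \ref{perfection} gives $\Br(Y)=0$ and $H^3(Y,\QQ/\ZZ)=0$. Together with \eqref{bundle} and the K\"unneth formula, it also gives $H^1(X_G,\QQ/\ZZ)=0$. By Propositions \ref{divisors} and \ref{gersten} and purity, we obtain
\begin{equation}\label{kernel}
\Br(M_d^{\st})/\ZZ\gamma\simeq\{\Gamma\in\Div(X_G)\otimes\QQ/\ZZ\mid[\Gamma]=0,\ p_*\Gamma=0\}.
\end{equation}

For $e\in\shE$, both $e$ and $d-e$ are stable. So the points $(V,U)\in X$ at which neither $U$ nor $V/U$ is stable form a subset $X'$ of codimension $\geq2$. By Lemma \ref{hom}, we therefore have $\Hom(U,V/U)=0$ outside codimension two. Hence $p:X\to R_d^{\sst}$ contracts no divisor.

Call a prime divisor of $X$ or $X_G$ \emph{double} if its general point is not the only point in its fiber. If $p_*\Gamma=0$, then all components of $\Gamma$ are double. Since $p$ is injective over a dense invariant open subset of its image, the double divisors of $X$ are invariant, and correspond to those of $X_G$. It is thus enough to work on $X$.

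\emph{Step 2: The double divisors.}
For general $(U,F)\in R_e\times R_{d-e}$, the space $\Ext^1(F,U)$ is one-dimensional. Hence the closure of the irreducible set of split extensions is a prime divisor $H_e\subset X^{\sst}_{e,d-e}$. For $(x,y)\in\Pi$ and a sign $t$, we have the further prime divisors
\begin{align*}
H^{+,t}_{x,y}&=\{(V,U)\in X^{\sst}_{x,d-x}\mid V/U\in D^t_y\},\\
H^{-,t}_{x,y}&=\{(V,U)\in X^{\sst}_{d-x,x}\mid U\in D^t_y\},
\end{align*}
where $D_y^t\subset R^{\sst}_{d-x}$. They are pairwise distinct by Lemma \ref{separation}. We claim that every double divisor $H$ is one of the $H_e$ or $H^{s,t}_{x,y}$.

Let $(V,U)\in H$ be general. If $U$ and $V/U$ are both stable, then a second proper non-zero subobject splits the extension, so $H=H_e$. Otherwise exactly one of the two is stable; call it $S$, and call the other one $F$. Let $x\in\shE$ be the dimension vector of $S$, and put $s=+$ if $S=U$ and $s=-$ if $S=V/U$. By \eqref{bundle}, the divisor $H$ is the full preimage of a boundary divisor $D\subset R^{\sst}_{d-x}$. So $(S,F)$ is general in $R_x\times D$, and the extension is general. In particular, it does not split, by \eqref{ext}.

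Since $p(H)$ has codimension two and $p(X')$ has codimension at least three, the fiber $p^{-1}(V)$ avoids $X'$. As $V$ has length at least three, the points of this fiber correspond bijectively to the \emph{markings} of $V$. By this we mean its stable subobjects (of sign $+$) and its stable quotients (of sign $-$) with dimension vector in $\shE$.

Let $S'$ be a second marking, of sign $t$ and dimension vector $y$. It induces a stable subobject of $F$ if $t=+$, and a stable quotient of $F$ if $t=-$. For $s=t$, this is because distinct stable subobjects intersect trivially, and dually for quotients. For $s\neq t$, it is because the composite map between $S$ and $S'$ vanishes, the extension being non-split. Proposition \ref{divisors} now gives $D=D^t_y$. In particular, $z=d-x-y$ is semistable, and one of $\langle y,z\rangle$, $\langle z,y\rangle$ equals $-1$. So one of $\langle y,x\rangle$, $\langle x,y\rangle$ vanishes, and $(x,y)\in\Pi$ by Lemma \ref{orthogonal}. Thus $H=H^{s,t}_{x,y}$, as claimed.

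\emph{Step 3: The identifications.}
Conversely, consider a general point of $H^{s,t}_{x,y}$, with $V,S,F$ as above. By Step 2 and Lemma \ref{separation}, any other marking of $V$ has sign $t$. It must induce the unique stable subobject $S'$ of $F$ if $t=+$, and the unique stable quotient $S'$ if $t=-$.

There is exactly one marking inducing $S'$. This is clear if $s\neq t$. If $s=t$, note that $S\not\simeq S'$: for $x=y$ we have $\langle x,x\rangle=0$, so $S$ varies in a one-dimensional moduli space, independently of $F$. As $\langle x,y\rangle=\langle y,x\rangle=0$, the spaces $\Hom$ and $\Ext^1$ between $S$ and $S'$ vanish in both directions. Hence $S'$ lifts uniquely to a marking of $V$.

So $p^{-1}(V)$ has exactly two points. Exchanging the roles of the two markings shows that the second point lies on $H^{t,s}_{y,x}$. Therefore $H^{s,t}_{x,y}$ and $H^{t,s}_{y,x}$ have the same image, and no other prime divisor has this image. If they are distinct, both have degree one over it; if they coincide, the degree is two. In either case, for
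$$
\Gamma=\sum c_eH_e+\sum c^{s,t}(x,y)H^{s,t}_{x,y},
$$
the vanishing of $p_*\Gamma$ along these images means that
\begin{equation}\label{skew}
c^{s,t}(x,y)+c^{t,s}(y,x)=0.
\end{equation}

\emph{Step 4: The divisor classes.}
By Proposition \ref{picard}, the equivariant Picard group of $X^{\sst}_{e,d-e}$ is $C(e)\oplus C(d-e)$. Consider the homomorphism $(w,w')\mapsto w\cdot e$ on this group. It sends the class of an invariant divisor to the degree of its equation in the variables $B$ of \eqref{bundle}. This degree is one for $H_e$, and zero for the $H^{s,t}_{x,y}$. So $[\Gamma]=0$ forces $c_e=0$ for all $e$. The condition $[\Gamma]=0$ then says that, for all $x\in\shE$ and both signs $s$,
\begin{equation}\label{classes}
\sum_{y,t}w(D_y^t)\otimes c^{s,t}(x,y)=0\quad\text{in }C(d-x)\otimes\QQ/\ZZ.
\end{equation}
Evaluating at $y$ and using Lemma \ref{separation}, we find $c^{s,+}(x,y)=c^{s,-}(x,y)$. By \eqref{skew}, the element $c(x,y)=c^{s,t}(x,y)$ is independent of $s$ as well. Since $w(D_y^+)+w(D_y^-)=\delta(x,y)$, the conditions \eqref{skew} and \eqref{classes} are now exactly those of Definition \ref{K}. Conversely, each $c\in K(\Theta)$ defines in this way a divisor $\Gamma$ with $[\Gamma]=0$ and $p_*\Gamma=0$. So the group \eqref{kernel} is isomorphic to $K(\Theta)$.
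\end{proof}

\section{The smooth locus}\label{smooth}

\begin{proof}[Proof of Theorem \ref{smooth theorem}]
Choose $\zeta$ with $\zeta(d)=0$ and $\zeta(e)\neq0$ for all $0\leq e\leq d$ not proportional to $d$. Let $\widetilde M^{\st}\subset\widetilde M$ be the moduli spaces of $\Theta_\zeta$-stable and $\Theta_\zeta$-polystable representations. By \eqref{proportional}, the set $\shE$ for $\Theta_\zeta$ is $\{d/2\}$ if the exceptional cycle exists, and is empty otherwise. So $\Theta_\zeta$ is tight with $\Pi=\emptyset$, and Theorem \ref{main theorem} gives
$$
\Br(\widetilde M^{\st})=\ZZ\gamma\simeq\ZZ/g\ZZ.
$$

The inclusion of semistable loci induces a projective morphism $\widetilde M\to M_d^{\pst}$ of normal varieties, which is an isomorphism over $M_d^{\st}$. We claim that it contracts no divisor. A prime divisor in $\widetilde M\smallsetminus M_d^{\st}$ is dominated by a prime divisor in the $\Theta_\zeta$-semistable locus. By Proposition \ref{cycles}, the latter is open in $D^+_{e^i}$ for some cycle $(e^j)$ of $\Theta$. The image of $D^+_{e^i}$ in $M_d^{\pst}$ contains all sums $\bigoplus S_j$ of stable representations of dimension vectors $e^j$. These form a family of dimension
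$$
\sum_j\bigl(1-\langle e^j,e^j\rangle\bigr)=-\langle d,d\rangle=\dim M_d^{\pst}-1,
$$
which proves the claim. So the morphism is an isomorphism outside subsets of codimension $\geq2$ on both sides. By purity, $\Br(M_d^{\reg})=\Br(\widetilde M^{\reg})\subset\ZZ\gamma$.

If the exceptional cycle does not exist, then $\Theta_\zeta$ has no boundary divisor. Hence $\widetilde M\smallsetminus\widetilde M^{\st}$ contains no divisor, and the inclusion is an equality.

If it exists, then $g=m=2$ in the proof of Proposition \ref{retraction}. By the slice theorem, $M_d^{\pst}$ is \'etale locally at $[V]$ the quotient of the space of pairs of $2\times2$-matrices by conjugation, which is $\AA^5$. So $[V]$ is a smooth point. Proposition \ref{retraction} shows that $\gamma\notin\Br(M_d^{\reg})$, hence this group vanishes.
\end{proof}

\section{Symmetric quivers and examples}\label{examples}

A quiver is \emph{symmetric} if $a_{ij}=a_{ji}$ for all vertices $i,j$.

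\begin{theorem}\label{symmetric}
For a symmetric quiver, every stability is tight, and
$$
\Br(M_d^{\st})\simeq\ZZ/g\ZZ\oplus(\ZZ/2\ZZ)^{\oplus a}\oplus(\QQ/\ZZ)^{\oplus b},
$$
where $a$ is the number of pairs $(x,x)\in\Pi$, and $2b$ is the number of pairs $(x,y)\in\Pi$ with $x\neq y$.
\end{theorem}

\begin{proof}
The Euler form is symmetric, so $\eta=0$ and all cycles have length two. Hence $\Theta'=\Theta$ in Proposition \ref{tightening}. Replacing the sets $I_i$ in \eqref{shuffle} by their complements gives $w(z,y)=(-1)^{\langle y,z\rangle}w(y,z)=-w(y,z)$. So all $\delta(x,y)$ vanish, and only the equations $c(x,y)+c(y,x)=0$ remain.
\end{proof}

In the following examples $g=1$, so each of them contradicts the conjecture.

\begin{example}
Take the quiver $1\rightleftarrows2\rightleftarrows3$ with $\Theta=0$. For $d=(1,1,1)$, the set $\Pi$ consists of $((1,0,0),(0,0,1))$ and its transpose. So the Brauer group is $\QQ/\ZZ$, in agreement with $M_d^{\st}=\GG_m^2$. For $d=(1,2,1)$, the pairs in $\Pi$ are formed by $(0,1,0)$ and either of $(1,1,0)$, $(0,1,1)$. So the Brauer group is $(\QQ/\ZZ)^{\oplus2}$.
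\end{example}

\begin{example}
Take the quiver $1\rightleftarrows2$ with an additional loop at the second vertex, $\Theta=0$, and $d=(1,n)$ with $n\geq2$. The stable vectors $\leq d$ are $x=(0,1)$ and the $(1,l)$. We find $\shE=\{x,d-x\}$ and $\Pi=\{(x,x)\}$, so $\Br(M_d^{\st})\simeq\ZZ/2\ZZ$. There is only one cycle here, and the Brauer class comes from self-intersections. Sending a triple $(v,A,\varphi)$ to $\varphi(t-A)^{-1}v$ identifies $M_d^{\st}$ with the space of based rational functions of degree $n$, whose topology was studied by Segal \cite{Segal}.
\end{example}

\begin{example}
Let $m,n\geq2$. Take the acyclic quiver with vertices $1,\ldots,5$ and
$$
a_{12}=a_{23}=m,\qquad a_{34}=a_{45}=n,
$$
and no other arrows. Let $d=(1,m,1,n,1)$ and $\Theta(e)=e_1-e_5$. A representation consists of two $m\times m$-matrices $A_1,A_2$ and two $n\times n$-matrices $A_3,A_4$. It is semistable if and only if $A_2A_1\neq0$ and $A_4A_3\neq0$, and stable if and only if all four matrices are invertible.

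Let $x,y$ be the unit vectors at the vertices $2$ and $4$. The four boundary divisors $\det A_i=0$ correspond to $\shE=\{x,d-x,y,d-y\}$. So $\Theta$ is tight, and $\Pi=\{(x,y),(y,x)\}$. The unstable loci in $R_{d-x}$ and $R_{d-y}$ contain no divisors, so $C(d-x)=C(d-y)=\ZZ^5$. The weights of $\det(A_4A_3)$ and $\det(A_2A_1)$ give
$$
\delta(x,y)=(0,0,-n,0,n),\qquad\delta(y,x)=(-m,0,m,0,0).
$$
The equations for $c=c(x,y)$ are thus $nc=mc=0$, and
$$
\Br(M_d^{\st})\simeq\ZZ/\gcd(m,n)\ZZ.
$$
Since $M_d^{\st}=\PGL_m\times\PGL_n$, this agrees with Iversen's computation for semisimple groups \cite{Iversen}. In particular, every finite cyclic group is the Brauer group of a fine moduli space of stable representations of an acyclic quiver.
\end{example}

\begin{thebibliography}{99}

\bibitem{AL} J.~Adriaenssens, L.~Le Bruyn: Local quivers and stable representations. Comm. Algebra 31 (2003), 1777--1797.

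\bibitem{AB} M.~Atiyah, R.~Bott: The Yang--Mills equations over Riemann surfaces. Philos. Trans. Roy. Soc. London Ser. A 308 (1983), 523--615.

\bibitem{BBGN} V.~Balaji, I.~Biswas, O.~Gabber, D.~Nagaraj: Brauer obstruction for a universal vector bundle. C. R. Math. Acad. Sci. Paris 345 (2007), 265--268.

\bibitem{BP} P.~Belmans, G.~Petrella: Ample stability implies rigidity for quiver moduli. arXiv:2610.03302.

\bibitem{BPT} P.~Belmans, G.~Petrella, S.~Torres: Brauer groups of resolved quiver moduli via gerbes. arXiv:2607.06164.

\bibitem{BHH} I.~Biswas, A.~Hogadi, Y.~Holla: The Brauer group of desingularization of moduli spaces of vector bundles over a curve. Cent. Eur. J. Math. 10 (2012), 1300--1305.

\bibitem{BO} S.~Bloch, A.~Ogus: Gersten's conjecture and the homology of schemes. Ann. Sci. \'Ecole Norm. Sup. 7 (1974), 181--201.

\bibitem{CB} W.~Crawley-Boevey: On homomorphisms from a fixed representation to a general representation of a quiver. Trans. Amer. Math. Soc. 348 (1996), 1909--1919.

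\bibitem{EG} D.~Edidin, W.~Graham: Equivariant intersection theory. Invent. Math. 131 (1998), 595--634.

\bibitem{FR} H.~Franzen, M.~Reineke: Semistable Chow--Hall algebras of quivers and quantized Donaldson--Thomas invariants. Algebra Number Theory 12 (2018), 1001--1025.

\bibitem{Fulton} W.~Fulton: Intersection theory. Second edition. Springer, Berlin, 1998.

\bibitem{GB} A.~Grothendieck: Le groupe de Brauer I--III. In: Dix expos\'es sur la cohomologie des sch\'emas. North-Holland, Amsterdam, 1968.

\bibitem{Iversen} B.~Iversen: Brauer group of a linear algebraic group. J. Algebra 42 (1976), 295--301.

\bibitem{King} A.~King: Moduli of representations of finite-dimensional algebras. Quart. J. Math. Oxford 45 (1994), 515--530.

\bibitem{KS} M.~Kontsevich, Y.~Soibelman: Cohomological Hall algebra, exponential Hodge structures and motivic Donaldson--Thomas invariants. Commun. Number Theory Phys. 5 (2011), 231--352.

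\bibitem{LP} L.~Le Bruyn, C.~Procesi: Semisimple representations of quivers. Trans. Amer. Math. Soc. 317 (1990), 585--598.

\bibitem{LS} L.~Le Bruyn, A.~Schofield: Rational invariants of quivers and the ring of matrixinvariants. In: Perspectives in ring theory, 21--29. Kluwer, Dordrecht, 1988.

\bibitem{Luna} D.~Luna: Slices \'etales. M\'em. Soc. Math. France 33 (1973), 81--105.

\bibitem{Reineke 2003} M.~Reineke: The Harder--Narasimhan system in quantum groups and cohomology of quiver moduli. Invent. Math. 152 (2003), 349--368.

\bibitem{Reineke 2015} M.~Reineke: Quiver moduli and small desingularizations of some GIT quotients. arXiv:1511.08316.

\bibitem{RS} M.~Reineke, S.~Schr\"oer: Brauer groups for quiver moduli. Algebr. Geom. 4 (2017), 452--471. Statements are numbered as in arXiv:1410.0466, version of October 2014. The conjecture is read for the stable moduli space; see \cite{BPT} on the misprint in its statement.

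\bibitem{Schofield} A.~Schofield: General representations of quivers. Proc. London Math. Soc. 65 (1992), 46--64.

\bibitem{Segal} G.~Segal: The topology of spaces of rational functions. Acta Math. 143 (1979), 39--72.

\end{thebibliography}

\end{document}
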